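\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tmr}{\operatorname{tmr}}
\newcommand{\tp}{\mathsf T}

\title{Approximating the inversion index of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{R\'esum\'e.}
L'indice d'inversion d'un tournoi peut \^etre approch\'e \`a un facteur $7$ pr\`es par un algorithme probabiliste polynomial. Aucun facteur strictement inf\'erieur \`a $2$ n'est accessible, sauf si $\mathrm{NP}\subseteq\mathrm{BPP}$. Cette minoration vaut aussi pour la dimension bool\'eenne des graphes, pour laquelle elle est optimale. Enfin, l'indice d'une somme lexicographique est au moins la moiti\'e de la somme des indices de ses termes.

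\medskip
\noindent\textbf{Abstract.}
The inversion index $i(T)$ of a tournament $T$ counts the steps needed to make $T$ acyclic, when one step reverses every arc inside a chosen set of vertices. We give a randomized polynomial-time algorithm that makes $T$ acyclic with at most $7\,i(T)$ inversions. We show that no factor smaller than $2$ can be achieved unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The same lower bound holds for the Boolean dimension of graphs, where it is optimal. We also prove that the index of a lexicographical sum is at least half the sum of the indices of its summands, however many there are. Thus the dijoin conjecture, which is false, holds for any number of summands up to a factor $2$, and this factor is best possible.

\section*{Abridged version}

The inversion index was introduced by Belkhechine, Bouaziz, Boudabbous and Pouzet \cite{BBBP} as a relative of the Slater index. They related it to the Boolean dimension of graphs and described the classes of tournaments of bounded index by finitely many obstructions. They left the algorithmic questions open.

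Bang-Jensen, da Silva and Havet \cite{BCH} took up these questions. Alon, Powierski, Savery, Scott and Wilmer \cite{APSSW} then showed that, on $n$ vertices, one can decide whether $i(T)\le k$ in time $O(n^2)$, with a constant doubly exponential in $k$; see also \cite{ACJS}. They conjectured that the problem is NP-complete when $k$ is part of the input. The index can be as large as $(1-o(1))n$ \cite{APSSW,Aubian}, so their algorithm is polynomial only on a very small part of its range. To our knowledge, no approximation algorithm was known. Our main result gives one with a constant ratio.

\begin{theorem}\label{thm:alg}
There is a randomized polynomial-time algorithm which, given a tournament $T$ on $n$ vertices, returns a sequence $(X_i)_{i<m}$ such that $\Inv(T,(X_i)_{i<m})$ is acyclic. With probability at least $1-2^{-n}$, we have $m\le 7\,i(T)$.
\end{theorem}

The proof starts from the open and closed in-neighbourhoods of the vertices, together with $\emptyset$ and $V(T)$. In an acyclic tournament these $2n+2$ sets are equal in pairs. In general the index is, up to $1$, the least rank of the differences in a suitable pairing. We bound this rank from below by a sum of weights, one for each pair, which can be estimated by sampling. The linear relations among the $2n+2$ sets form a self-dual code, and it follows that two pairs of small weight cannot overlap. The pairs of small weight therefore reveal an optimal pairing, apart from $O(i(T))$ of its pairs.

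The Slater index admits a polynomial-time approximation scheme \cite{KS}. For the inversion index, the loss of a constant factor is necessary.

\begin{theorem}\label{thm:hard}
Let $c\ge1$ and $\varepsilon>0$. If the inversion index of tournaments, or the Boolean dimension of graphs, can be approximated within the factor $c$, then the vertex cover number can be approximated within the factor $c+\varepsilon$.
\end{theorem}

By the recent preprint \cite{OpenAI}, it is NP-hard to approximate the vertex cover number within any fixed factor below $2$. This was known earlier under the Unique Games Conjecture \cite{KR}, and unconditionally for factors below $\sqrt2$ \cite{KMS}. Hence, \emph{unless $\mathrm{NP}\subseteq\mathrm{BPP}$, neither the inversion index nor the Boolean dimension can be approximated within a factor smaller than $2$}. For the Boolean dimension, an algorithm of Kogan \cite{Kogan} attains the factor $2$ up to an additive $1$, so the threshold is exactly $2$. For the index we do not know where the threshold lies between $2$ and $7$. Both our algorithm and our reduction use randomness.

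Our last result concerns sums. It was conjectured in \cite{BCH} that $i(T_0\to T_1)=i(T_0)+i(T_1)$, where $T_0\to T_1$ is the sum of $T_0$ and $T_1$ indexed by an arc. Counterexamples appear in \cite{APSSW,Aubian}. Behague and Cromwell \cite{BC} and Williams \cite{Williams} have recently shown that $i(T_0\to T_1)$ can be as small as $(\frac12+o(1))(i(T_0)+i(T_1))$. For two summands, the fraction $\frac12$ is a trivial lower bound. For $m$ summands the trivial fraction is $\frac1m$, and the known additivity results \cite{PST,APSSW,WYL,BG} require all summands but one to have very small index. We show that the losses do not accumulate.

\begin{theorem}\label{thm:sum}
For every tournament $Q$ and every family $(T_j)_{j\in V(Q)}$ of tournaments,
\[
i\Big(\sum_{j\in Q}T_j\Big)\ \ge\ \frac12\sum_{j\in V(Q)} i(T_j).
\]
The constant $\frac12$ is best possible for every even number of summands.
\end{theorem}

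\section{Terminology}

All tournaments and graphs are finite and nonempty. For a tournament $T$ with vertex set $V$, we put $T(x,y):=1$ if $(x,y)$ is an arc and $T(x,y):=0$ otherwise, and $N^-(x):=\{y:T(y,x)=1\}$. Given subsets $X_0,\dots,X_{m-1}$ of $V$, the tournament $\Inv(T,(X_i)_{i<m})$ is obtained by reversing each arc $(x,y)$ for which an odd number of the $X_i$ contain both $x$ and $y$. The \emph{distance} $d(T,T')$ between two tournaments on $V$ is the least length of a sequence that turns $T$ into $T'$. The \emph{inversion index} $i(T)$ is the least distance from $T$ to an acyclic tournament.

The \emph{Boolean dimension} of a graph is the least number of cliques whose edge sets add up, modulo $2$, to its edge set. Thus $d(T,T')$ is the Boolean dimension of the graph $T\dot+T'$ formed by the pairs on which $T$ and $T'$ disagree \cite{BBBP}.

The \emph{lexicographical sum} $\sum_{j\in Q}T_j$ consists of disjoint copies of the $T_j$, with all arcs from $T_j$ to $T_k$ whenever $(j,k)$ is an arc of $Q$. We use two facts from \cite{BBBP}: this sum has index $i(Q)$ if all the $T_j$ are acyclic, and $i(Q)\le |V(Q)|-1$.

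Unless stated otherwise, vectors and matrices are over $\F_2$. A set is identified with its characteristic column vector, so a sum of sets is their symmetric difference. For $\alpha\in[0,1]$, an \emph{$\alpha$-random} subset of a set contains each element independently with probability $\alpha$.

The \emph{vertex cover number} $\tau(G)$ of a graph $G$ is the least size of a set of vertices meeting every edge. A parameter $f$ can be \emph{approximated within the factor $c$} if some randomized polynomial-time algorithm returns a number between $f$ and $cf$ with probability at least $\frac23$.

\section{Inversion index, rank and tours}

Let $T$ be a tournament on a set $V$ of $n$ vertices. A symmetric $V\times V$ matrix $M$ is \emph{decycling} for $T$ if reversing the arcs $(x,y)$ with $M(x,y)=1$ makes $T$ acyclic. Its diagonal is arbitrary. Following \cite{BJMO}, we write $\tmr(T)$ for the least rank of a decycling matrix. The next lemma is classical \cite{Albert,Lempel}.

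\begin{lemma}\label{lem:factor}
A symmetric matrix $M$ of rank $r$ can be written as $\sum_{i<m}X_iX_i^{\tp}$ with $m\le r+1$. One can take $m=r$ if $M=0$ or if some diagonal entry of $M$ equals $1$. Such vectors $X_i$ can be found in polynomial time.
\end{lemma}

The tournament $\Inv(T,(X_i)_{i<m})$ is acyclic exactly when $\sum_{i<m}X_iX_i^{\tp}$ is decycling. Therefore $\tmr(T)\le i(T)\le\tmr(T)+1$; see \cite{BPR,BJMO}.

Add a symbol $\infty$ to $V$ and put $E:=(V\cup\{\infty\})\times\{0,1\}$. To each $a\in E$ we attach a subset $N(a)$ of $V$:
\[
N(x,0):=N^-(x),\quad N(x,1):=N^-(x)\cup\{x\}\quad(x\in V),\qquad N(\infty,0):=\emptyset,\quad N(\infty,1):=V.
\]
A set $Z\subseteq E$ is \emph{null} if $|Z|$ is even and $\sum_{a\in Z}N(a)=0$. The following property is in the spirit of Bouchet's isotropic systems \cite{Bouchet}.

\begin{lemma}\label{lem:selfdual}
Any two null sets have an even number of elements in common.
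\end{lemma}

\begin{proof}
Let $H$ be the $(n+1)\times(2n+2)$ matrix whose column $a$ is $N(a)$ followed by an entry $1$. The null sets form the kernel of $H$. Since $N(x,0)+N(x,1)=\{x\}$ and $N(\infty,0)=\emptyset$, the rank of $H$ is $n+1$.

We claim that $HH^{\tp}=0$. Let $y,z\in V$, and count the $a\in E$ with $y,z\in N(a)$. For $x\in V\setminus\{y,z\}$, the elements $(x,0)$ and $(x,1)$ are both counted or both omitted. Of the remaining elements exactly two are counted, namely $(\infty,1)$ and one element of $\{(y,1),(z,1)\}$. This holds for $y=z$ as well. So the rows $y$ and $z$ are orthogonal, and every row has even weight. The last row is therefore orthogonal to all rows, which proves the claim.

The row space of $H$ is thus contained in the kernel, and both have dimension $n+1$. Hence they are equal, and any two null sets are orthogonal.
\end{proof}

A \emph{pair} is a two-element subset of $E$. The $n+1$ pairs $\{(x,0),(x,1)\}$, for $x\in V\cup\{\infty\}$, are the \emph{links}. A \emph{tour} is a partition $\pi$ of $E$ into pairs which, together with the links, forms a single cycle through all of $E$. For a pair $e=\{a,b\}$, let $h(e):=N(a)+N(b)$. The \emph{rank} $r(\pi)$ of a tour is the dimension of the space spanned by the vectors $h(e)$, $e\in\pi$. Differences between consecutive vertices, as in the next proof, were also used by Mao \cite{Mao} for a particular family of tournaments.

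\begin{lemma}\label{lem:tour}
There is a bijection $\pi\mapsto M_\pi$, computable in polynomial time, from the tours to the decycling matrices of $T$, such that $\rk M_\pi=r(\pi)$. Moreover $\sum_{e\in\pi}h(e)=0$ for every tour $\pi$.
\end{lemma}

\begin{proof}
Follow a tour from $(\infty,0)$, beginning with a pair of $\pi$. We see that the tours correspond bijectively to the choices of an enumeration $v_1,\dots,v_n$ of $V$ and of $d_1,\dots,d_n\in\F_2$. The pairs of the tour are
\begin{gather*}
e_0=\{(\infty,0),(v_1,d_1)\},\qquad e_n=\{(v_n,1+d_n),(\infty,1)\},\\
e_j=\{(v_j,1+d_j),(v_{j+1},d_{j+1})\}\quad(0<j<n).
\end{gather*}
The decycling matrices correspond bijectively to the same data: let $M_\pi$ have diagonal $(d_j)$ and turn $T$ into the acyclic tournament with arcs $(v_j,v_k)$, $j<k$. The row of $M_\pi$ indexed by $v_j$ is
\[
m_j=N(v_j,d_j)+\{v_1,\dots,v_{j-1}\}=N(v_j,1+d_j)+\{v_1,\dots,v_j\}.
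\]
Putting $m_0=m_{n+1}=0$, we get $h(e_j)=m_j+m_{j+1}$ for $0\le j\le n$. These vectors span the row space of $M_\pi$, and their sum is $0$.
\end{proof}

\section{Weights of pairs and approximation of the inversion index}

Let $e$ be a pair. A set $J\subseteq E\setminus e$ \emph{completes} $e$ if there is a null set $Z$ with $e\subseteq Z\subseteq e\cup J$. This can be tested by solving a linear system. Let $f_e(\alpha)$ be the probability that an $\alpha$-random subset of $E\setminus e$ does not complete $e$. The \emph{weight} of $e$ is
\[
w(e):=\int_0^1 2\alpha\,f_e(\alpha)\,d\alpha .
\]
It depends only on $T$ and $e$. For a real function $u$ on pairs and a tour $\pi$, we write $u(\pi):=\sum_{e\in\pi}u(e)$.

We need two properties of the weights. The averaging used for the first is the one behind the area theorem for erasure codes \cite{AKB}.

\begin{lemma}\label{lem:lower}
For every tour $\pi$ we have $w(\pi)\le r(\pi)$.
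\end{lemma}

\begin{proof}
For $e\in\pi$, let $q_e(s)$ be the probability that $h(e)$ is outside the span of $\{h(g):g\in P\}$, where $P$ is an $s$-random subset of $\pi\setminus\{e\}$.

Let $J$ be an $\alpha$-random subset of $E\setminus e$. The pairs of $\pi$ contained in $J$ form an $\alpha^2$-random subset of $\pi\setminus\{e\}$. If $h(e)$ is the sum of $h(g)$ over some of these pairs $g$, then their union with $e$ is null, so $J$ completes $e$. Hence $f_e(\alpha)\le q_e(\alpha^2)$, and the substitution $s=\alpha^2$ gives
\[
w(e)\le\int_0^1q_e(s)\,ds .
\]

Now give the pairs of $\pi$ independent uniform labels in $[0,1]$. The last integral is the probability that $h(e)$ is not spanned by the vectors of the pairs with a smaller label. With probability $1$, exactly $r(\pi)$ pairs have this property. Summing over $e\in\pi$ gives the result.
\end{proof}

\begin{lemma}\label{lem:overlap}
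If $a,b,c\in E$ are distinct, then $w(\{a,b\})+w(\{a,c\})\ge\frac13$.
\end{lemma}

\begin{proof}
Put $e:=\{a,b\}$ and $e':=\{a,c\}$. Let $S$ be an $\alpha$-random subset of $E\setminus\{a,b,c\}$. Its complement $S'$ in this set is $(1-\alpha)$-random. If $S$ completed $e$ and $S'$ completed $e'$, we would have two null sets with intersection $\{a\}$, contrary to Lemma~\ref{lem:selfdual}.

Let $\varphi(\alpha)$ be the probability that $S$ does not complete $e$. Then $S'$ fails to complete $e'$ with probability at least $1-\varphi(\alpha)$. An $\alpha$-random subset of $E\setminus e$ avoids $c$ with probability $1-\alpha$, and is then distributed as $S$. A $(1-\alpha)$-random subset of $E\setminus e'$ avoids $b$ with probability $\alpha$, and is then distributed as $S'$. Therefore
\[
f_e(\alpha)\ge(1-\alpha)\varphi(\alpha),\qquad f_{e'}(1-\alpha)\ge\alpha(1-\varphi(\alpha)).
\]
It follows that
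\[
w(e)+w(e')=\int_0^1\big(2\alpha f_e(\alpha)+2(1-\alpha)f_{e'}(1-\alpha)\big)\,d\alpha\ \ge\int_0^12\alpha(1-\alpha)\,d\alpha=\frac13.\qedhere
\]
\end{proof}

Call a nonnegative function $u$ on pairs \emph{separating} if $u(e)+u(e')\ge\frac13$ whenever $|e\cap e'|=1$. Such a function yields one tour that is close to every tour of small weight.

\begin{proposition}\label{prop:round}
Given a separating function $u$ with rational values, one can find in polynomial time a tour $\pi$ such that $|\pi^*\setminus\pi|\le6\,u(\pi^*)$ for every tour $\pi^*$.
\end{proposition}

\begin{proof}
Call a pair $e$ \emph{light} if $u(e)<\frac16$, and \emph{heavy} otherwise. The light pairs are pairwise disjoint. So the light pairs and the links form a disjoint union of paths and cycles, where a light link counts as a cycle of length two.

If this union is a single cycle through all of $E$, let $\pi$ be the set of light pairs and put $D:=\emptyset$. Otherwise, delete from each cycle a light pair on which $u$ is largest, and let $D$ be the set of deleted pairs. What remains is a family of paths covering $E$, each beginning and ending with a link. Join them cyclically to obtain a tour $\pi$. In both cases $\pi$ contains every light pair outside $D$.

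Let $\pi^*$ be a tour and let $B$ be the set of its heavy pairs. Then
\[
|\pi^*\setminus\pi|\le|B|+|D\cap\pi^*|.
\]
Give each element of $E$ the charge $u(e)/2$, where $e$ is the pair of $\pi^*$ containing it. The total charge is $u(\pi^*)$, and each element of a pair in $B$ has charge at least $\frac1{12}$.

Let $g\in D\cap\pi^*$. The cycle from which $g$ was deleted does not pass through all of $E$, so it contains a light pair $g'\notin\pi^*$. By the choice of $g$ we have $u(g')\le u(g)$. Each of the two elements of $g'$ lies in a pair $e\in\pi^*$ different from $g'$, and
\[
u(e)\ge\tfrac13-u(g')\ge\tfrac13-u(g)>\tfrac16 .
\]
So both elements lie in pairs of $B$, and each has charge at least $\frac1{12}+\big(\frac1{12}-\frac{u(g)}2\big)$. The pairs $g'$ obtained from different $g$ lie on different cycles, so they are disjoint. Adding the charges of the pairs $g$ themselves, we obtain
\[
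u(\pi^*)\ \ge\ \frac{|B|}6+\sum_{g\in D\cap\pi^*}\Big(\frac16-u(g)\Big)+\sum_{g\in D\cap\pi^*}u(g)\ =\ \frac{|B|+|D\cap\pi^*|}6 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first estimate the weights. Given a pair $e$, add two markers to $E\setminus e$ and order the resulting set uniformly at random. Let $J$ consist of the elements of $E\setminus e$ that precede the later marker. The larger of two independent uniform variables in $[0,1]$ has density $2\alpha$, so $J$ fails to complete $e$ with probability exactly $w(e)$.

Put $\eta:=1/(13(n+1))$. Repeat this experiment independently for each pair $e$, and let $u(e)$ be $\eta$ plus the observed frequency of failure. By Hoeffding's inequality, $O(n^3)$ repetitions per pair ensure that, with probability at least $1-2^{-n}$,
\begin{equation}\label{eq:est}
w(e)\le u(e)\le w(e)+2\eta\qquad\text{for all pairs } e.
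\end{equation}
If $u$ is separating, the algorithm takes the tour $\pi$ of Proposition~\ref{prop:round}; if not, it takes any tour $\pi$. It returns the sets $X_i$, $i<m$, given by Lemma~\ref{lem:factor} for $M_\pi$. Inverting these sets always makes $T$ acyclic.

Assume \eqref{eq:est}. Then $u$ is separating by Lemma~\ref{lem:overlap}. Let $k:=\tmr(T)\le i(T)$ and let $\pi^*$ be a tour of rank $k$. By Proposition~\ref{prop:round} and Lemma~\ref{lem:lower},
\[
|\pi\setminus\pi^*|=|\pi^*\setminus\pi|\le6\,w(\pi^*)+12\eta(n+1)<6k+1,
\]
so $|\pi\setminus\pi^*|\le6k$.

If $\pi=\pi^*$, then $m=0$ when $k=0$, and $m\le k+1\le7k$ when $k\ge1$. Suppose that $\pi\ne\pi^*$. The vectors $h(e)$ with $e\in\pi\cap\pi^*$ span a space of dimension at most $k$. Since $\sum_{e\in\pi}h(e)=0$, one pair of $\pi\setminus\pi^*$ can be ignored in computing $r(\pi)$. Hence $r(\pi)\le k+6k-1$ and $m\le r(\pi)+1\le7k$.
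\end{proof}

\section{Boolean dimension of graphs, vertex covers and inversion index}

Let $G$ be a graph on $g$ vertices and let $b$ be a positive integer. Put $W:=V(G)\times\{1,\dots,b\}$ and $n:=gb$. A vector $p\in\F_2^W$ has blocks $p_u\in\F_2^b$, $u\in V(G)$. Let $\mathcal R$ be the space of symmetric $W\times W$ matrices $R$ whose block $R_{uv}$ is zero unless $uv$ is an edge of $G$. In particular the diagonal blocks are zero.

Our tournament will be built from a random member of $\mathcal R$. The passage from independent sets to isotropic subspaces of such a space of matrices is known; see \cite{BCGQS}. We combine it with a union bound over all orders and diagonals, as used for random tournaments in \cite{APSSW,Aubian}. This requires the following estimate.

\begin{lemma}\label{lem:edge}
Let $S$ be a symmetric $W\times W$ matrix, let $uv$ be an edge of $G$, and let $1\le t\le b$. For $R$ uniform in $\mathcal R$, put
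\[
K:=\{p\in\F_2^W: p=S(I+R)p\},\qquad K_x:=\{p_x:p\in K\}\quad(x\in V(G)).
\]
Then $K_u$ and $K_v$ both have dimension at least $2t$ with probability at most $8\cdot2^{-t(t-1)/2}$.
\end{lemma}

\begin{proof}
Let $\Lambda:=\{(p,q):p=S(p+q)\}$. Since $S$ is symmetric, any $(p,q),(p',q')\in\Lambda$ satisfy
\begin{equation}\label{eq:iso}
p\cdot q'+q\cdot p'=p\cdot(p'+q')+(p+q)\cdot p'=0 .
\end{equation}
Let $R'$ be obtained from $R$ by replacing the blocks $R_{uv}$ and $R_{vu}$ by zero. We condition on $R'$. The block $B:=R_{uv}$ is still uniform.

\smallskip
\emph{Reduction to the blocks $u$ and $v$.} Write the vectors of $\F_2^{4b}$ as $z=(z^+,z^-)$, with $z^+=(p_v,y_u)$ and $z^-=(y_v,p_u)$. Equip this space with the nondegenerate alternating form
\[
\langle z,z'\rangle:=z^+\cdot z'^-+z^-\cdot z'^+ .
\]
Consider the vectors $z$ arising from $p,y\in\F_2^W$ such that $y$ vanishes outside the blocks $u,v$ and $(p,R'p+y)\in\Lambda$. For two of them, $\langle z,z'\rangle=p\cdot y'+y\cdot p'$. This is zero by \eqref{eq:iso} and the symmetry of $R'$. So these vectors lie in a subspace $Y$ of dimension $2b$ that equals its own orthogonal. We choose $Y$ independently of $B$, and put
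\[
K':=\{z\in Y:\ y_u=Bp_v,\ y_v=B^{\tp}p_u\}.
\]
If $p\in K$, then $(p,Rp)\in\Lambda$, so $p$ gives an element of $K'$ with the same components $p_u$ and $p_v$. It is enough to bound the dimension of the image of $K'$ under one of the maps $z\mapsto p_u$ and $z\mapsto p_v$.

The form $\gamma(z,z'):=z^+\cdot z'^-$ is symmetric on $Y$. It vanishes on $K'$, because $p_v\cdot B^{\tp}p'_u+Bp_v\cdot p'_u=0$. A vector $z\in Y$ is in the radical $Y^0$ of $\gamma$ if and only if $(z^+,0)$ is orthogonal to $Y$, that is, belongs to $Y$. Hence $Y^0=Y^+\oplus Y^-$, where
\[
Y^+:=\{z\in Y:z^-=0\},\qquad Y^-:=\{z\in Y:z^+=0\}.
\]
One of these two spaces has dimension at most $b$. By the symmetry between $u$ and $v$, we may assume that it is $Y^+$.

We now exclude two events. Recall that $\F_2^t$ has at least $2^{t^2}/4$ ordered bases.

\smallskip
\emph{First event: $\dim K'/(K'\cap Y^0)\ge t$.} In this case $K'$ contains at least $2^{t^2}/4$ sequences $(z_1,\dots,z_t)$ that are independent modulo $Y^0$. Their members are pairwise $\gamma$-orthogonal. An element of $K'$ with $p_v=0$ lies in $Y^-$, and one with $p_u=0$ lies in $Y^+$. So in each of these sequences the components $p_v$ are independent, and so are the components $p_u$.

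The space $Y$ contains at most
\[
\prod_{j<t}2^{2b-j}=2^{2bt-t(t-1)/2}
\]
sequences with all these properties, since $z_{j+1}$ satisfies $j$ independent linear equations. The matrices $B$ for which a given one lies in $K'$ form either the empty set or an affine space of dimension $(b-t)^2$. So it lies in $K'$ with probability at most $2^{t^2-2bt}$. By Markov's inequality, the first event has probability at most $4\cdot2^{-t(t-1)/2}$.

\smallskip
\emph{Second event: $\dim(K'\cap Y^+)\ge t$.} An element of $K'\cap Y^+$ is determined by $p_v$. So in this case $K'\cap Y^+$ contains at least $2^{t^2}/4$ sequences of length $t$ whose components $p_v$ are independent. There are at most $2^{bt}$ such sequences in $Y^+$, and each lies in $K'$ with probability $2^{-bt}$. The second event therefore has probability at most $4\cdot2^{-t^2}$.

\smallskip
Suppose that neither event occurs. If $z\in K'\cap Y^0$, then $(z^+,0)$ belongs to $K'\cap Y^+$ and has the same component $p_v$. Hence the image of $K'$ under $z\mapsto p_v$ has dimension at most $(t-1)+(t-1)<2t$.
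\end{proof}

\begin{proposition}\label{prop:red}
Given a graph $G$ on $g$ vertices, put $b:=g^5$. One can construct, in expected polynomial time, a random tournament $T$ and an acyclic tournament $L$ on $W$ such that, with probability tending to $1$ as $g\to\infty$,
\[
(\tau(G)-1)\,b\ \le\ i(T)\ \le\ d(T,L)\ \le\ \tau(G)\,b+1 .
\]
\end{proposition}

\begin{proof}
\emph{Construction.} We first choose $R\in\mathcal R$ with $I+R$ invertible. Number $W$ from $1$ to $n$ and start from $R=0$. For $j=1,\dots,n$ in turn, consider the entries $R(j,k)=R(k,j)$, $k<j$, that the definition of $\mathcal R$ leaves free. Draw them uniformly, and repeat the draw until $I+R$ is invertible.

The determinant of $I+R$ is a polynomial of degree at most $2$ in these entries, and it equals $1$ when they all vanish. A nonzero function of degree at most $2$ on a vector space over $\F_2$ is nonzero on at least a quarter of the points. So each draw succeeds with probability at least $\frac14$. In particular, every event has probability at most $4^n$ times its probability under the uniform distribution on $\mathcal R$.

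Put $M:=(I+R)^{-1}$, a symmetric matrix. Fix an acyclic tournament $L$ on $W$, and obtain $T$ from $L$ by reversing the arcs $(x,y)$ with $M(x,y)=1$. For every symmetric matrix $S$ we have $(M+S)(I+R)=I+S(I+R)$. With $K$ as in Lemma~\ref{lem:edge}, this gives
\begin{equation}\label{eq:corank}
\rk(M+S)=n-\dim K .
\end{equation}

\emph{Upper bound.} Let $U$ be an independent set of $G$ of size $g-\tau(G)$. Let $S$ be the diagonal matrix with entries $1$ exactly on the blocks of $U$. If $p$ is supported on these blocks, then $Sp=p$ and $SRp=0$, so $p\in K$. Thus $\rk(M+S)\le\tau(G)b$ by \eqref{eq:corank}. Since $M+S$ agrees with $M$ off the diagonal, Lemma~\ref{lem:factor} gives $d(T,L)\le\tau(G)b+1$.

\emph{Lower bound.} The decycling matrices of $T$ are the matrices $M+S$, where $S$ is one of the $n!\,2^n$ decycling matrices of $L$. This list of matrices $S$ does not depend on $R$. Let $t:=\lceil2\sqrt{n\log_2n}\,\rceil$. As $n=g^6$, we have $2tg\le b$ for large $g$.

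By Lemma~\ref{lem:edge}, the probability that some $S$ in the list and some edge $uv$ satisfy both $\dim K_u\ge2t$ and $\dim K_v\ge2t$ is at most
\[
4^n\cdot n!\,2^n\cdot g^2\cdot8\cdot2^{-t(t-1)/2}=o(1).
\]
Outside this event, for every $S$ in the list, the vertices $u$ with $\dim K_u\ge2t$ form an independent set of $G$. Consequently
\[
\dim K\le\sum_{u\in V(G)}\dim K_u\le(g-\tau(G))b+2tg\le n-(\tau(G)-1)b .
\]
By \eqref{eq:corank}, $i(T)\ge\tmr(T)\ge(\tau(G)-1)b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If $\tau(G)$ is below a fixed constant, exhaustive search finds it in polynomial time. So we may assume that $g$ is large and that $\tau(G)\ge(c+1)/\varepsilon$.

Construct $T$ and $L$ as in Proposition~\ref{prop:red}, stopping if the running time exceeds a large multiple of its polynomial bound. Run the assumed algorithm on $T$ in the case of the index. In the case of the Boolean dimension, run it on the graph $T\dot+L$, whose Boolean dimension is $d(T,L)$. Let $y$ be the median of several runs. With probability at least $\frac23$,
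\[
\tau(G)\le\frac yb+1\le c\,\tau(G)+c+1\le(c+\varepsilon)\tau(G).\qedhere
\]
\end{proof}

Kogan's algorithm \cite{Kogan} approximates, within the factor $2$, the least rank obtainable from a binary matrix by changing its diagonal. By Lemma~\ref{lem:factor}, it yields a number between $\delta$ and $2\delta+1$ for a graph of Boolean dimension $\delta$. This is the matching upper bound mentioned after Theorem~\ref{thm:hard}.

\section{Lexicographical sums and inversion index}

Let $T:=\sum_{j\in Q}T_j$, with vertex set $V$ of size $n$, and put $V_j:=V(T_j)$. Fix a decycling matrix $M$ of $T$. Denote its rows by $m_x$, and let $<$ be the linear order of the acyclic tournament it produces. If $x\in V_j$ and $y\in V_k$ with $j\ne k$, then
\begin{equation}\label{eq:stair}
M(x,y)=[y<x]+Q(k,j),
\end{equation}
where $[y<x]$ is $1$ if $y<x$ and $0$ otherwise. For two summands, this is the staircase structure used in \cite{BG}.

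A \emph{run} is a maximal interval of $<$ contained in a single $V_j$. Let $s_j$ be the number of runs in $V_j$. Let $H_j$ be the span of the vectors $m_x+m_y$, where $x,y$ are consecutive in a run of $V_j$, and put $\ell_j:=\dim H_j$. By \eqref{eq:stair}, the vectors of $H_j$ vanish outside $V_j$. So the sum of the spaces $H_j$ is direct.

\begin{lemma}\label{lem:part}
For every $j$ we have $i(T_j)\le2\ell_j+s_j-1$.
\end{lemma}

\begin{proof}
The restriction $M_j$ of $M$ to $V_j\times V_j$ is decycling for $T_j$. So is the matrix $M'_j$ obtained from it by adding $1$ to every entry, which produces the reverse order. In both matrices, the sums of two consecutive rows span a space of dimension at most $\ell_j+s_j-1$. Hence both have rank at most $\ell_j+s_j$. One of them has a diagonal entry equal to $1$, so $i(T_j)\le\ell_j+s_j$ by Lemma~\ref{lem:factor}. This suffices if $\ell_j\ge1$.

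If $\ell_j=0$, the rows of $M$ are equal along each run of $V_j$. By symmetry, $M_j$ is constant on $A\times A'$ for any two runs $A,A'$ of $V_j$, distinct or not. So $T_j$ is a lexicographical sum of acyclic tournaments indexed by a tournament on $s_j$ vertices, and $i(T_j)\le s_j-1$.
\end{proof}

\begin{lemma}\label{lem:whole}
We have $2\rk M\ge\sum_j(2\ell_j+s_j-1)$.
\end{lemma}

\begin{proof}
Ranks do not change under field extension. We work in an extension $\F$ of $\F_2$ that contains distinct elements $\lambda_j$, $j\in V(Q)$. Number the runs $1,\dots,s$ along $<$, where $s=\sum_js_j$. Let $j(a)$ be the index of the part containing the run $a$. Let $\sigma:\F^V\to\F^s$ be the map that sums the coordinates in each run, and let $K\subseteq\F^V$ be the kernel of $M$.

The space $\ker\sigma$ has dimension $n-s$. It is spanned by the sets $\{x,y\}$ with $x,y$ consecutive in a run, so its image under $M$ has dimension $\sum_j\ell_j$. Thus
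\begin{equation}\label{eq:ker}
\dim(K\cap\ker\sigma)=n-s-\sum_j\ell_j .
\end{equation}

To bound $\dim\sigma(K)$, let $\Delta$ be the diagonal matrix with entries $\lambda_j$ on $V_j$, and define an $s\times s$ matrix $\Omega$ by
\[
\Omega(a,c):=(\lambda_{j(a)}+\lambda_{j(c)})\big([c<a]+Q(j(c),j(a))\big).
\]
The $(x,y)$ entry of $\Delta M+M\Delta$ is $\Omega(a,c)$, where $a$ and $c$ are the runs of $x$ and $y$. This follows from \eqref{eq:stair} if $j(a)\ne j(c)$, and otherwise both sides vanish. Hence, for $\xi,\xi'\in K$,
\[
\sigma(\xi)^{\tp}\,\Omega\,\sigma(\xi')=\xi^{\tp}(\Delta M+M\Delta)\xi'=0 .
\]
A bilinear form that vanishes on a subspace of codimension $d$ has rank at most $2d$. So $\dim\sigma(K)\le s-\frac12\rk\Omega$. Together with \eqref{eq:ker}, this gives
\[
\rk M=n-\dim K\ge\sum_j\ell_j+\tfrac12\rk\Omega .
\]

It remains to show that $\rk\Omega\ge\sum_j(s_j-1)$. Let $X$ be the space of vectors $\zeta\in\F^s$ whose coordinates sum to zero over the runs of each $V_j$. Its dimension is $\sum_j(s_j-1)$. For $\zeta\in X$, the terms of $\Omega\zeta$ involving $Q$ cancel, and
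\[
(\Omega\zeta)_a=\sum_{c<a}(\lambda_{j(a)}+\lambda_{j(c)})\zeta_c .
\]
Suppose that $\zeta\ne0$, and let $c$ be the first index with $\zeta_c\ne0$. As $\zeta\in X$, some later coordinate is nonzero, so $c<s$. Consecutive runs lie in different parts, whence
\[
(\Omega\zeta)_{c+1}=(\lambda_{j(c+1)}+\lambda_{j(c)})\zeta_c\ne0 .
\]
Thus $\Omega$ is injective on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Take $M$ of rank $\tmr(T)\le i(T)$. Lemmas~\ref{lem:part} and~\ref{lem:whole} give $\sum_ji(T_j)\le2\,i(T)$.

For every $\varepsilon>0$ there are non-acyclic tournaments $T_0,T_1$ with $i(T_0\to T_1)\le(\frac12+\varepsilon)(i(T_0)+i(T_1))$ \cite{BC,Williams}. Take $Q$ acyclic on $2m$ vertices, with summands $T_0,T_1,\dots,T_0,T_1$ in this order. Treating the $m$ copies of $T_0\to T_1$ separately shows that the sum has index at most $m\,i(T_0\to T_1)$. So the constant $\frac12$ cannot be increased.
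\end{proof}

The inequality remains true when the summands are oriented graphs, which is the setting of \cite{BCH}. Indeed, every oriented graph extends to a tournament with the same index \cite{APSSW}. Such an extension of the sum is a lexicographical sum, indexed by the same $Q$, of tournaments extending the summands, and adding arcs does not decrease the index.

\begin{thebibliography}{99}\small

\bibitem{Albert} A.A. Albert, Symmetric and alternate matrices in an arbitrary field I, Trans. Amer. Math. Soc. 43 (1938) 386--436.

\bibitem{APSSW} N. Alon, E. Powierski, M. Savery, A. Scott, E. Wilmer, Invertibility of digraphs and tournaments, SIAM J. Discrete Math. 38 (2024) 327--347.

\bibitem{ACJS} D. Antony, L.S. Chandran, D. Jacob, R.B. Sandeep, Parameterized algorithms for $k$-Inversion, arXiv:2604.05528.

\bibitem{AKB} A. Ashikhmin, G. Kramer, S. ten Brink, Extrinsic information transfer functions: model and erasure channel properties, IEEE Trans. Inform. Theory 50 (2004) 2657--2673.

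\bibitem{Aubian} G. Aubian, F. Havet, F. H\"orsch, F. Klingelhoefer, N. Nisse, C. Rambaud, Q. Vermande, Problems, proofs, and disproofs on the inversion number, Electron. J. Combin. 32 (1) (2025).

\bibitem{BCH} J. Bang-Jensen, J.C.F. da Silva, F. Havet, On the inversion number of oriented graphs, Discrete Math. Theor. Comput. Sci. 23 (2) (2022).

\bibitem{BC} N. Behague, J. Cromwell, On the failure of additivity of inversion numbers for dijoins, arXiv:2610.13798.

\bibitem{BG} N. Behague, P. Gaudart-Wifling, A case of the dijoin conjecture on inverting oriented graphs, preprint, 2025.

\bibitem{BJMO} N. Behague, T. Johnston, N. Morrison, S. Ogden, A note on inverting the dijoin of oriented graphs, Electron. J. Combin. 32 (2025).

\bibitem{BCGQS} X. Bei, S. Chen, J. Guan, Y. Qiao, X. Sun, From independent sets and vertex colorings to isotropic spaces and isotropic decompositions, SIAM J. Comput. 50 (2021) 924--971.

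\bibitem{BBBP} H. Belkhechine, M. Bouaziz, I. Boudabbous, M. Pouzet, Inversion dans les tournois, C. R. Math. Acad. Sci. Paris 348 (2010) 703--707.

\bibitem{Bouchet} A. Bouchet, Isotropic systems, European J. Combin. 8 (1987) 231--244.

\bibitem{BPR} C. Buchanan, C. Purcell, P. Rombach, Subgraph complementation and minimum rank, Electron. J. Combin. 29 (1) (2022).

\bibitem{KS} C. Kenyon-Mathieu, W. Schudy, How to rank with few errors, Proc. 39th ACM Symposium on Theory of Computing (2007) 95--103.

\bibitem{KMS} S. Khot, D. Minzer, M. Safra, Pseudorandom sets in Grassmann graph have near-perfect expansion, Ann. of Math. 198 (2023) 1--92.

\bibitem{KR} S. Khot, O. Regev, Vertex cover might be hard to approximate to within $2-\varepsilon$, J. Comput. System Sci. 74 (2008) 335--349.

\bibitem{Kogan} E. Kogan, On the rank of $\mathbb Z_2$-matrices with free entries on the diagonal, arXiv:2104.10668.

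\bibitem{Lempel} A. Lempel, Matrix factorization over $GF(2)$ and trace-orthogonal bases of $GF(2^n)$, SIAM J. Comput. 4 (1975) 175--186.

\bibitem{Mao} Y. Mao, The inversion number of a path-reversed tournament: resolving a conjecture of Belkhechine, Bouaziz, Boudabbous, and Pouzet, arXiv:2607.13829.

\bibitem{OpenAI} OpenAI, The factor-two hardness threshold for Vertex Cover, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PST} M. Pouzet, H. Si Kaddour, B. Thatte, On the Boolean dimension of a graph and other related parameters, Discrete Math. Theor. Comput. Sci. 23 (2) (2022).

\bibitem{WYL} H. Wang, Y. Yang, M. Lu, The inversion number of dijoins and blow-up digraphs, preprint, 2024.

\bibitem{Williams} K. Williams, Inverting dependently random tournaments, arXiv:2610.30185.

\end{thebibliography}
\end{document}
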